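\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{The number of equations defining a flag variety\\ of Picard number at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field, let $P$ be a parabolic subgroup that is not maximal, and let $G/P\subseteq\PP^{N-1}$ be the minimal homogeneous embedding. We prove that the ideal of $G/P$ has arithmetical rank $N-3$: the affine cone is the zero set of $N-3$ polynomials, not necessarily homogeneous, and of no fewer. This holds in every Lie type and every characteristic, and also for all Schubert varieties with second Betti number at least two. For the complete flags in an $n$-dimensional space, $n\geq3$, the number is $2^{n(n-1)/2}-3$. The main step shows that the cone over the union of the Schubert surfaces is a set-theoretic complete intersection.
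\end{abstract}

\section{Introduction}

This paper deals with the number of equations needed to define a flag variety. The {\em arithmetical rank} $\ara Z$ of a closed set $Z\subseteq\A^N$ is the least number of polynomials whose common zero set is $Z$. We study it when $Z$ is the affine cone over a flag variety $G/P$, or over one of its Schubert varieties, in the minimal homogeneous embedding.

The arithmetical rank lies between the codimension and the number of generators of the ideal, and it may differ from both. For example, the cone over the variety of complete flags in $K^3$ is
$$
Z=\{M\in K^{3\times3}\,:\ \operatorname{tr}M=0,\ \operatorname{rank}M\leq1\}.
$$
It has codimension $4$ in the space of traceless matrices, and its ideal has $9$ generators. We will see that $\ara Z=5$. For the complete flags in $K^4$, the codimension is $57$, the ideal has $1351$ generators, and the arithmetical rank turns out to be $61$.

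The general upper bound of Eisenbud and Evans \cite{ee} gives $N-1$ equations for a nonempty closed subset of $\PP^{N-1}$. Lower bounds usually come from the topology of the complement \cite{lyu,newstead}. They show that a variety with second Betti number at least two needs $N-3$ equations. The difficulty is to find that many.

Bruns and Schw\"anzl \cite{bs} determined the arithmetical rank of generic determinantal varieties, and in particular obtained the value $N-3$ for $\PP^a\times\PP^b$. Barile \cite{barile} treated symmetric and alternating matrices, which covers quadratic Veronese varieties and Grassmannians of lines. Later results concern rational normal scrolls \cite{bv}, products of certain hypersurfaces with projective spaces \cite{sw,varbaro} and, recently, the nullcones of classical invariant theory \cite{bmm,jpsw}. To our knowledge, the arithmetical rank of the varieties of complete or partial flags has not been determined.

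We solve this problem for all flag varieties of simple groups with Picard number at least two, and for all their Schubert varieties with second Betti number at least two. The answer is always $N-3$.

The proof builds the variety from its Bruhat cells. A cell of dimension at least three can be added at the cost of one variable and one equation. The main work is therefore to treat the union of the Schubert surfaces. We place each surface in a cylinder, all the cylinders having the same direction, and we add the cylinders one at a time. At each step we keep two systems of equations. The first defines the union of the cylinders and does not involve one of the variables, which is what makes a general position argument possible. The second is a high-order perturbation of the first, and it defines the union of the surfaces.

Section \ref{sec:not} fixes the notation, recalls the results we use, and states the main result (Theorem \ref{thm:main}). Section \ref{sec:univ} constructs the equations that add one cylinder, and Section \ref{sec:cyl} applies them to unions of hypersurfaces in cylinders. These two sections involve no Lie theory. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:concl} contains our conclusions.

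\section{Notation, earlier results, and statement of the main theorem}\label{sec:not}

The field $K$ is algebraically closed, of any characteristic. We write $V(F)$ for the zero set of a tuple $F$ of functions, $I(Z)$ for the ideal of a closed set $Z$, and $\wh X$ for the affine cone over a projective variety $X$.

Let $G$ be a simple, simply connected group over $K$, with Borel subgroup $B$, simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$. Let $G_i\cong SL_2$ be the subgroup attached to $\alpha_i$. A parabolic subgroup $P\supseteq B$ is determined by the set $\Sigma$ of nodes of the Dynkin diagram outside its Levi factor, and the Picard number of $G/P$ is $|\Sigma|$. Put $\la=\sum_{i\in\Sigma}\omega_i$, let $E$ be the Weyl module of highest weight $\la$, and let $N=\dim E$. The {\em minimal homogeneous embedding} is the embedding $G/P\subseteq\PP(E)$ as the orbit of the line through a highest weight vector $v$. The character of $E$ does not depend on $K$, and $v$ generates $E$ under the divided powers $Y_j^{(k)}$ of the negative simple root vectors $Y_j$.

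Let $W^P$ be the set of minimal coset representatives in the Weyl group, with length function $\ell$ and the Bruhat order. For $u\in W^P$, the {\em Schubert variety} $X_u$ is the closure of the cell $BuP/P\cong\A^{\ell(u)}$. It is the union of the cells indexed by the elements $u'\leq u$. Let $p_u$ be the coordinate of $E$ on the one-dimensional weight space of weight $u\la$. We use the following standard facts; see \cite[Ch.~3]{bk} and \cite[Ch.~II.13--14]{jantzen}.
\begin{itemize}
\item[(S1)] The form $p_u$ vanishes on $X_{u'}$ unless $u\leq u'$, and $X_u\setminus V(p_u)$ is the cell $BuP/P$.
\item[(S2)] If $u=s_ju'\in W^P$ and $\ell(u)=\ell(u')+1$, then $X_u=G_jX_{u'}$.
\item[(S3)] The character of the linear span of $\wh X_u$ is given by Demazure's formula.
\end{itemize}
The Schubert curves are the lines $X_{s_i}$, for $i\in\Sigma$. The second Betti number of $X_w$ is the number of these lines that it contains.

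We also use the Quillen--Suslin theorem, which says that finitely generated projective modules over a polynomial ring over a field are free \cite{lam}, and the following result.

\begin{theorem}\label{thm:bor}{\rm(Boraty\'nski \cite{bor})}
Let $I$ be an ideal of a commutative Noetherian ring with $I=(F_1,\ldots,F_k)+I^2$. Then $(F_1,\ldots,F_{k-1})+I^{(k-1)!}$ is a quotient of a projective module of rank $k$.
\end{theorem}

It allows us to disregard zeros that lie away from the set we want to define.

\begin{corollary}\label{cor:near}
Let $Z\subseteq\A^n$ be closed. If the zero set of $k$ polynomials coincides with $Z$ on an open neighbourhood of $Z$, then $\ara Z\leq k$.
\end{corollary}
\begin{proof}
Let $F$ be the tuple of these polynomials. The set $Z$ is open and closed in $V(F)$, so $(F)=I\cap I'$ with $V(I)=Z$ and $I+I'=(1)$. Then $I=(F)+I^2$. The ideal in Theorem \ref{thm:bor} has zero set $Z$, and it has $k$ generators by the Quillen--Suslin theorem.
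\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X\subseteq G/P\subseteq\PP(E)$ be a Schubert variety that contains at least two Schubert lines. Then the cone $\wh X\subseteq E$ satisfies
$$
\ara\wh X=N-3.
$$
In particular, this holds for $X=G/P$ whenever $|\Sigma|\geq2$.
\end{theorem}

For $P=B$, Weyl's dimension formula gives $N=2^{\dim G/B}$. This yields the value for complete flags stated in the abstract.

\section{Equations for the union of two sets}\label{sec:univ}

In this section $g=(g_1,g_2,g_3)^T$ is a column of indeterminates, $L$ is a $2\times3$ matrix of indeterminates with rows $l_1,l_2$, and $R=K[g,L]$. We set
$$
f_1=l_1g,\qquad f_2=l_2g,\qquad \gamma=(g_1^2,\,g_2,\,g_3)^T .
$$
Our aim is to define the union $V(g)\cup V(\xi_1,\ldots,\xi_b,Lg)$ by $b+2$ equations, where $b\in\{1,2\}$ and the $\xi_i$ are new indeterminates. The analogous statement for a $1\times2$ matrix and $b=1$ is an example of Barile, recorded in \cite[Example 8.2]{lsw}.

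The proof of the first lemma combines Krusemeyer's completion of $\gamma$ \cite{kru} with Quillen's rescaling of a homotopy parameter and Nagata's change of variables (see \cite{lam} for these two).

\begin{lemma}\label{lem:phi}
There is a column $\Phi\in R^3$, with entries in the ideal $(f_1^4,f_2^4)$, such that $\gamma$ and $\Phi$ are linearly independent at every point where $(f_1,f_2)\neq(0,0)$.
\end{lemma}
\begin{proof}
For a row $l=(a,b,c)$, the matrix
$$
C(l)=\begin{pmatrix}
g_1^2&-g_2-2g_1c&-g_3+2g_1b\\
g_2&c^2&-a-bc\\
g_3&a-bc&b^2
\end{pmatrix}
$$
has first column $\gamma$ and determinant $(lg)^2$. Hence $C_i:=C(l_i/f_i)$ belongs to $SL_3(R[1/f_i])$. The matrix
$$
C_1^{-1}\,C\big((1-s)\,l_1/f_1+s\,l_2/f_2\big)
$$
has determinant $1$ and first column $(1,0,0)^T$. Its lower right $2\times2$ block $T(s)$ therefore lies in $SL_2(R[1/(f_1f_2)][s])$, and $T(0)=I_2$. It follows that $T((f_1f_2)^\nu s)\in SL_2(R[s])$ for some $\nu$.

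The first column of this last matrix consists of two polynomials without common zeros, in ten variables $z_1,\ldots,z_{10}$, one of which is $s$. Take an integer $r\geq2$ larger than their degrees, and substitute $z_j+t^{r^j}$ for each $z_j$. Each nonzero entry becomes a polynomial in $t$ whose leading coefficient is a nonzero constant. Now put $s=(f_1f_2)^{-\nu}$. We obtain a column
$$
w(t)=w_0+w_1t+\cdots+w_dt^d,\qquad w_j\in R[1/(f_1f_2)]^2,
$$
that vanishes nowhere on $\{f_1f_2\neq0\}\times\A^1$. Moreover, $w_0$ is the first column of $T(1)$, and $w_d\in K^2\setminus\{0\}$. We may assume $d\geq1$: if $d=0$, the original column was constant, hence equal to $(1,0)^T$, and we take $w(t)=(1,t)^T$ instead.

Let $c_0$ be the second column of $C_2$, and let $c_j=C_1\binom{0}{w_j}$ for $1\leq j\leq d$. By the definition of $T(1)$, the column $c_0$ differs from $C_1\binom{0}{w_0}$ by a multiple of $\gamma$. Set
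$$
\Phi=\sum_{j=0}^d f_1^{\mu j}f_2^{\mu(d-j)}\,c_j .
$$
The denominators of $c_0$ are powers of $f_2$, and those of $c_d$ are powers of $f_1$. So, for large $\mu$, all the summands are polynomial, those with $j>0$ are divisible by $f_1^4$, and those with $j<d$ are divisible by $f_2^4$. There are three kinds of points to check.
\begin{itemize}
\item If $f_1=0$ and $f_2\neq0$, then $\Phi=f_2^{\mu d}c_0$.
\item If $f_2=0$ and $f_1\neq0$, then $\Phi=f_1^{\mu d}c_d$.
\item If $f_1f_2\neq0$, then $\Phi$ equals $f_2^{\mu d}\,C_1\binom{0}{w(t)}$, with $t=(f_1/f_2)^\mu$, up to a multiple of $\gamma$.
\end{itemize}
In each case $\Phi$ is independent of $\gamma$, which is the first column of both $C_1$ and $C_2$.
\end{proof}

The fourth equation in the next lemma is modelled on the determinantal equation in \cite[proof of Th.~1]{bt}. We arrange the matrix so that the system also has a useful syzygy.

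\begin{lemma}\label{lem:psi}
Let $b\in\{1,2\}$ and $\xi=(\xi_1,\ldots,\xi_b)$. There is a column $\Psi\in R[\xi]^{b+2}$ with
$$
V(\Psi)=V(g)\cup V(\xi,Lg).
$$
If $b=2$, there is in addition a row $\rho\in R[\xi]^4$ with $\rho\Psi=0$ and $V(\Psi,\rho)=V(\xi,Lg)$.
\end{lemma}
\begin{proof}
Let $H=\xi_1\gamma+\Phi$. By Lemma \ref{lem:phi}, $H$ has no zeros where $Lg\neq0$, and $H=\xi_1\gamma$ where $Lg=0$. Thus $V(H)=V(g)\cup V(\xi_1,Lg)$, which settles the case $b=1$.

Let $b=2$, and let $(\gamma)$ be the ideal generated by the entries of $\gamma$. Since $f_i^2\in(\gamma)$, the entries of $\Phi$ lie in $(\gamma)^2$. Hence $H=Q\gamma$ for a matrix $Q\equiv\xi_1I_3$ modulo $(\gamma)$. Define
$$
M=\diag(1,1,H_3)\,Q+\xi_2\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}
\equiv\begin{pmatrix}\xi_1&\xi_2&0\\0&\xi_1&\xi_2\\\xi_2&0&0\end{pmatrix}\quad\mbox{modulo }(\gamma).
$$
Then $\det M-\xi_2^3=\kappa\gamma$ for some row $\kappa$. Put
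$$
\Psi=\binom{M\gamma}{\kappa\gamma},\qquad \rho=(\kappa\adj M,\ -\det M),
$$
so that $\rho\Psi=0$.

The column $\Psi$ vanishes on $V(g)$. It also vanishes on $V(\xi,Lg)$, where $H=0$ and the last row of $M$ is zero. Conversely, at a zero of $\Psi$ with $g\neq0$ we have $\det M=0$, hence $\xi_2=0$, and hence $H=0$. This gives the formula for $V(\Psi)$.

Consider a point of $V(\xi,Lg)$. If $g=0$, then $M=0$, so $\rho=0$. If $g\neq0$, then $M\gamma=0$ implies that $\det M=0$ and that all the columns of $\adj M$ are multiples of $\gamma$. Since $\kappa\gamma=0$, again $\rho=0$.

Finally, consider a point with $g=0$ and $\rho=0$. There $\xi_2^3=\det M=0$. Modulo $(\xi_2)+(\gamma)^2$ we have $\kappa\gamma\equiv H_3\det Q\equiv\xi_1^4g_3$. As $\xi_2,g_1^2,g_2,g_3$ is a regular sequence, $\kappa\equiv(0,0,\xi_1^4)$ modulo $(\xi_2)+(\gamma)$. At our point $\adj M=\diag(0,0,\xi_1^2)$, so the third entry of $\rho$ is $\xi_1^6$. Thus $\xi_1=0$, and the point lies in $V(\xi,Lg)$.
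\end{proof}

\section{Unions of hypersurfaces in cylinders}\label{sec:cyl}

Give the coordinates of $\A^n$ positive weights. In this section ``homogeneous'' refers to these weights.

\begin{theorem}\label{thm:cyl}
Let $\La_1,\ldots,\La_m\subseteq\A^n$ and $Z_t\subseteq\La_t\times\A^1$ be closed sets with the following properties.
\begin{itemize}
\item[{\rm(a)}] $\La_t$ has dimension $b_t+1$, with $b_t\in\{1,2\}$, and is the zero set of $n-b_t-1$ homogeneous polynomials.
\item[{\rm(b)}] If $b_t=1$, then $Z_t=\La_t\times\A^1$. If $b_t=2$, then $Z_t=(\La_t\times\A^1)\cap V(q_t)$ for a polynomial $q_t$.
\item[{\rm(c)}] $(\La_t\cap\La_s)\times\A^1\subseteq Z_t$ whenever $s\neq t$.
\item[{\rm(d)}] For $t\geq2$, the set $D_t=\La_t\cap(\La_1\cup\cdots\cup\La_{t-1})$ has dimension $1$ and is cut out in $\La_t$ by $b_t$ homogeneous polynomials.
\end{itemize}
Assume that $n\geq7$, or that $n=6$ and $m\leq2$. Then $Z_1\cup\cdots\cup Z_m\subseteq\A^{n+1}$ has arithmetical rank at most $n-2$.
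\end{theorem}

Put $k=n-2$ and $\Gamma=\La_1\cup\cdots\cup\La_m$. Let $\cA$ be the localization of $K[\A^n]$ at the polynomials without zeros on $\Gamma$. Let $\cA'\supseteq\cA$ be the localization of $K[\A^{n+1}]$ at the polynomials without zeros on $\Gamma\times\A^1$. The maximal ideals of these rings correspond to the points of $\Gamma$ and of $\Gamma\times\A^1$. Equalities between zero sets of elements of $\cA$ (respectively, $\cA'$) are understood to hold on some open neighbourhood of $\Gamma$ (respectively, $\Gamma\times\A^1$). With this convention the Nullstellensatz holds in both rings.

A {\em move} on a $k$-tuple is one of the following operations:
\begin{itemize}
\item apply a matrix in $GL_k(K)$;
\item replace one entry by a positive power of it plus an $\cA$-linear combination of the other entries.
\end{itemize}
Moves apply to tuples over $\cA$ and over $\cA'$. They preserve zero sets, and they preserve congruences between two tuples modulo any ideal.

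The next lemma makes two systems share all but a few of their equations, so that Lemma \ref{lem:psi} can be applied to the rest. It is in the spirit of the Mennicke--Newman lemma for unimodular rows (see \cite{vdk}).

\begin{lemma}\label{lem:normal}
Let $t\geq2$, and write $\La=\La_t$, $b=b_t$, $D=D_t$ and $\Gamma_0=\La_1\cup\cdots\cup\La_{t-1}$. Let $F\in\cA^k$ satisfy $V(F)=\Gamma_0$. If $k=4$, assume that the entries of $F$ are homogeneous polynomials of one degree, possibly zero. Then a sequence of moves takes $F$ to a tuple
$$
(\tau,\xi,f)=(\tau_1,\ldots,\tau_{k-b-2},\ \xi_1,\ldots,\xi_b,\ f_1,f_2)
$$
for which there is $g=(g_1,g_2,g_3)\in\cA^3$ with $V(\tau,g)=\La$ and $f_1,f_2\in(\tau,g)$.
\end{lemma}
\begin{proof}
{\em Step 1: all but $b$ entries can be made to vanish on $\La$.} Write $D=\La\cap V(a_1,\ldots,a_b)$ with the $a_j$ homogeneous. We arrange, for $j=1,\ldots,b$ in turn, that $F_j$ agrees on $\La$ with a positive power of $a_j$.

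Suppose this holds for the indices below $j$. The set $\La^{(j)}=\La\cap V(a_1,\ldots,a_{j-1})$ is a weighted cone in which $a_j,\ldots,a_b$ cut out the curve $D$, so its dimension is at most $4-j$. Consider the morphism
$$
(F_j:\cdots:F_k):\ \La^{(j)}\setminus D\longrightarrow\PP^{k-j}.
$$
If $k\geq5$, it is not surjective. If $k=4$, the entries $F_j,\ldots,F_k$ are still homogeneous of one degree, so the image has dimension at most $3-j$, and the same conclusion holds. After a linear change of $F_j,\ldots,F_k$, the image misses $(1:0:\cdots:0)$. The ideal $I(\La)+(F_i:i\neq j)$ then has zero set $D$, so it contains $a_j^\nu-F_j^\nu$ for some $\nu\geq1$. Thus a move replaces $F_j$ by a function that equals $a_j^\nu$ on $\La$.

Call the first $b$ entries $\xi$. We now have $\La\cap V(\xi)=D$, so every other entry has a power in $I(\La)+(\xi)$. Further moves put these entries in $I(\La)$.

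{\em Step 2: common equations.} Suppose that the tuple has the form $(\tau,\xi,f_1,\ldots,f_h)$, with $\tau$ and the $f_i$ vanishing on $\La$. Suppose also that $V(\tau,g_1,\ldots,g_{h+1})=\La$ for some homogeneous polynomials $g_i$ of one degree. By Step 1 and (a), this holds with $\tau$ empty and $h=k-b\geq2$. We show that $h$ can be lowered by one if $h\geq3$.

Work on an open neighbourhood of $\Gamma$ where these functions are regular and these equalities hold. Let $Y=V(\tau,\xi)$. Then $Y\cap V(f)=\Gamma_0$ and $Y\cap V(g)=D$. Let $Y^\circ$ be the union of the irreducible components of $Y$ that meet $D$. By Krull's principal ideal theorem,
$$
\dim Y^\circ\leq h+2\leq2h-1 .
$$
So the fibre of
$$
(f,g):\ Y^\circ\setminus\Gamma_0\longrightarrow\PP^{h-1}\times\PP^{h}
$$
over a general point is finite or empty. Since $\Gamma$ is a weighted cone of dimension at most $3$, the image of $g:\Gamma\setminus V(g)\to\PP^h$ has dimension at most $2$, and it misses a general point. After linear changes of $f$ and of $g$, we may assume that both statements hold for the points $(1:0:\cdots:0)$.

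Consider the closed set
$$
W=Y\cap V(f_2,\ldots,f_h,\,g_2,\ldots,g_{h+1}).
$$
By the second statement, $W\cap\Gamma=D$. By the first, $(W\cap Y^\circ)\setminus D$ is finite. The intersection of $W$ with any other component of $Y$ is closed and misses $\Gamma$. Hence $W=D$ on a neighbourhood of $\Gamma$, and for some $\nu\geq1$ we have, in $\cA$,
$$
f_1^\nu-g_1^\nu\in(\tau,\xi,f_2,\ldots,f_h)+(g_2,\ldots,g_{h+1}).
$$
So there is an element $\tau_*$ congruent to $f_1^\nu$ modulo the first ideal and to $g_1^\nu$ modulo the second. A move replaces $f_1$ by $\tau_*$, and $V(\tau,\tau_*,g_2,\ldots,g_{h+1})=\La$. We append $\tau_*$ to $\tau$ and discard $g_1$.

When $h=2$, we replace $f_1$ and $f_2$ by powers that lie in $(\tau,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Let $\fa_t\subseteq\cA$ be the ideal of $\La_{t+1}\cup\cdots\cup\La_m$, with $\fa_m=\cA$. We prove the following statement by induction on $t$.
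\begin{itemize}
\item[$(*_t)$] There is $F\in\cA^k$ with $V(F)=\La_1\cup\cdots\cup\La_t$ such that, for every $r\geq1$, there is $F'\in(\cA')^k$ with
$$
V(F')=Z_1\cup\cdots\cup Z_t\qquad\mbox{and}\qquad F'\equiv F\ \mbox{ modulo }\fa_t^r\cA'.
$$
\end{itemize}
The theorem follows from $(*_m)$ by clearing the denominators of $F'$ and applying Corollary \ref{cor:near}.

For $t=1$, let $g$ be a tuple as in (a), with its entries raised to a common degree. If $b_1=1$, take $F=F'=g$. If $b_1=2$, then by (c) some positive power of $q_1$ agrees on $\La_1\times\A^1$ with an element $q'\in\fa_1^r\cA'$. Take $F=(g,0)$ and $F'=(g,q')$. In both cases $F$ satisfies the extra hypothesis of Lemma \ref{lem:normal}, which is needed only when $n=6$ and $t=2$.

Now let $t\geq2$ and assume $(*_{t-1})$. We keep the notation of Lemma \ref{lem:normal}, and we write $Z_0=Z_1\cup\cdots\cup Z_{t-1}$ and $\fa=\fa_{t-1}\cA'$. Bring $F$ to the form $(\tau,\xi,f)$ of that lemma, and write
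$$
f=Lg+U\tau
$$
with matrices $L$ and $U$ over $\cA$. Let $J=(\tau,g)\cA'$. Since $\fa_{t-1}\subseteq I(\La)$, we can fix $\mu$ with $\fa^\mu\subseteq J$. Take any $r>\mu$, and apply the same moves to the corresponding $F'$. This gives a tuple $(\tau',\xi',f')$ with zero set $Z_0$, congruent to $(\tau,\xi,f)$ modulo $\fa^r$.

We claim that $J':=(\tau',g)\cA'$ equals $J$. We have $J'\subseteq J\subseteq J'+\fa J$, so the two ideals agree at the points of $V(\fa)$, by Nakayama's lemma. Every other point of $\Gamma\times\A^1$ lies over $\Gamma_0\setminus\La$. There $\tau=0$, so $g\neq0$, and both ideals localize to the unit ideal. This proves the claim, and hence $V(\tau',g)=\La\times\A^1$.

The entries of $f'-Lg-U\tau'$ lie in $\fa^r\subseteq\fa^{r-\mu}J'$. Therefore there is a matrix $L'$ over $\cA'$ with
$$
f'\equiv L'g\ \mbox{ modulo }(\tau'),\qquad L'\equiv L\ \mbox{ modulo }\fa^{r-\mu}.
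$$
Substitute $(g,L,\xi)$ and $(g,L',\xi')$ into the column of Lemma \ref{lem:psi}, and call the results $\Psi$ and $\Psi'$. The $k$-tuples $(\tau,\Psi)$ and $(\tau',\Psi')$ are congruent modulo $\fa_t^{r-\mu}\cA'$, and
$$
\begin{array}{l}
V(\tau,\Psi)=V(\tau,g)\cup V(\tau,\xi,f)=\La\cup\Gamma_0,\\[3pt]
V(\tau',\Psi')=V(\tau',g)\cup V(\tau',\xi',f')=(\La\times\A^1)\cup Z_0 .
\end{array}
$$
The first tuple does not depend on $r$. If $b=1$, this proves $(*_t)$.

If $b=2$, we still have to cut $\La\times\A^1$ down to $Z_t$. Substituting $(g,L',\xi')$ into $\rho$ gives a row $\rho'$ with $\rho'\Psi'=0$ and $V(\tau',\Psi',\rho')=Z_0$. So $\rho'$ vanishes on $Z_0$, and its zeros on $\La\times\A^1$ lie in $D\times\A^1$. By (c), the polynomial $q_t$ vanishes on the zero set of the ideal
$$
I(\La\times\A^1)+\fa_t^r\cdot(\rho').
$$
Hence there is a column $\theta$, with entries in $\fa_t^r\cA'$, such that $\varphi=\rho'\theta$ agrees on $\La\times\A^1$ with a positive power of $q_t$. From $\rho'(\Psi'+\varphi\theta)=\varphi^2$ we get
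$$
V(\tau',\Psi'+\varphi\theta)=V(\tau',\Psi',\varphi)=Z_t\cup Z_0 .
$$
The tuple $(\tau',\Psi'+\varphi\theta)$ is still congruent to $(\tau,\Psi)$ modulo $\fa_t^{r-\mu}\cA'$. Since $r$ is arbitrarily large, $(*_t)$ follows.
\end{proof}

\section{The proof of Theorem \ref{thm:main} via the Bruhat decomposition}\label{sec:proof}

Fix $X=X_w$ as in Theorem \ref{thm:main}. Let $Z^{(0)}$ be the union of the cones $\wh X_u$ with $u\leq w$ and $\ell(u)=2$. It contains the cones over all the cells of $X$ of dimension at most two. By (S1), it lies in the subspace
$$
E_0=V\big(p_u\,:\ u\leq w,\ \ell(u)\geq3\big)\subseteq E.
$$

\begin{lemma}\label{lem:dim}
We have $\dim E_0\geq8$, unless $X=SL_3/B$. In that case $\dim E_0=7$, and $X$ contains two Schubert surfaces.
\end{lemma}
\begin{proof}
In types $A_2$, $B_2$ and $G_2$ we have $P=B$ and $N=8$, $16$ and $64$. The numbers of elements of length at least $3$ are $1$, $3$ and $7$. The statement follows in rank two.

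Let the rank be at least three. We have
$$
\dim E_0\geq(N-|W^P|)+|\{u\in W^P:\ell(u)\leq2\}|.
$$
Choose distinct $i,j\in\Sigma$. If they are not adjacent, then $W^P$ contains $s_is_j$, $s_{i'}s_i$ and $s_{j'}s_j$, where $i'$ and $j'$ are neighbours of $i$ and $j$. If they are adjacent, it contains $s_is_j$, $s_js_i$, and $s_ls_i$ or $s_ls_j$ for some third node $l$. So the second summand is at least $6$.

The first summand counts the weights of $E$ that are not conjugate to $\la$, with multiplicity. Such a weight exists, since $\la$ is not fundamental and hence not minuscule. If one of them is nonzero, its Weyl orbit has at least two elements. Otherwise $\la$ is the highest short root. As $|\Sigma|\geq2$, the group is then of type $A$, and the multiplicity of the zero weight is the rank. So the first summand is at least $2$.
\end{proof}

\begin{proposition}\label{prop:skel}
The set $Z^{(0)}$ is cut out in $E_0$ by $\dim E_0-3$ polynomials.
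\end{proposition}
\begin{proof}
We show that Theorem \ref{thm:cyl} applies after a polynomial automorphism of $E_0$.

{\em Step 1: coordinates.} For $i\in\Sigma$ put $v_i=Y_iv$, so that $\wh X_{s_i}$ is spanned by $v$ and $v_i$. Write each $u\leq w$ of length two as $u=s_js_i$, with $i\in\Sigma$, fixing one order if the factors commute. Put
$$
d=\langle\la-\alpha_i,\alpha_j^\vee\rangle\geq1 .
$$
For the group $G_j$, the vectors $v$ and $v_i$ are highest weight vectors, of weights $\langle\la,\alpha_j^\vee\rangle\in\{0,1\}$ and $d$. An element of $G_j$ with first column $(s,t)^T$ sends $v_i$ to $\sum_{k=0}^ds^{d-k}t^k\,Y_j^{(k)}v_i$. It fixes $v$ if $j\notin\Sigma$, and sends $v$ to $sv+tv_j$ if $j\in\Sigma$. By (S3), the span of $\wh X_u$ has dimension $(\langle\la,\alpha_j^\vee\rangle+1)+(d+1)$. In view of (S2), all the vectors $Y_j^{(k)}v_i$, for $0\leq k\leq d$, are therefore nonzero.

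Consider $v$, the $v_i$, and the vectors $Y_j^{(k)}v_i$ with $1\leq k\leq d$, for all $u$. Their weights are distinct, except that $Y_jv_i$ and $Y_iv_j$ both occur when $i,j\in\Sigma$ are adjacent and $s_js_i,s_is_j\leq w$. These two vectors span the weight space of weight $\la-\alpha_i-\alpha_j$, which has dimension two. So all these vectors are independent. Extend them to a basis of $E_0$ consisting of weight vectors.

Let $e$ and $x_i$ be the coordinates of $v$ and $v_i$. For a fixed $u$, let $y_k$ be the coordinate of $Y_j^{(k)}v_i$. Thus $y_0=x_i$, and $y_d$ is a nonzero multiple of $p_u$. We write $E_0=\A^n\times\A^1$, where $e$ is the coordinate of the last factor. Give the coordinate of a basis vector of weight $\la-\beta\neq\la$ the positive weight $3\operatorname{ht}(\beta)-1$. Then $x_i$ has weight $2$ and $y_k$ has weight $3k+2$. In each set described below, the coordinates that are not mentioned are zero.

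{\em Step 2: the cylinders.} Let
$$
C_d=\{(y_0,\ldots,y_d)=(s^d,s^{d-1}t,\ldots,t^d)\,:\ s,t\in K\}.
$$
This cone is the zero set in $\A^{d+1}$ of the $d-1$ classical polynomials (see \cite{bv})
$$
\sum_{k=0}^{r}(-1)^k\binom rk\,y_{r+1}^{\,r-k}\,y_r^{\,k}\,y_k,\qquad 1\leq r\leq d-1 .
$$
This follows by induction on $r$, since the $r$th polynomial equals $(y_{r+1}s-y_rt)^r$ when $(y_0,\ldots,y_r)=(s^r,\ldots,t^r)$. These polynomials are homogeneous for our weights. We distinguish three kinds of surfaces.
\begin{itemize}
\item[(A)] If $j\notin\Sigma$, then $\wh X_u=C_d\times\A^1$. We put $\La_u=C_d$ and $Z_u=\wh X_u$. The set $\La_u\cap V(p_u)$ is the $x_i$-axis.

\item[(B)] If $j\in\Sigma$, then $\wh X_u$ consists of the points $(x_j,y,e)$ with $y=(s^d,\ldots,t^d)$ and $x_js=et$. We put $\La_u=\{(x_j,y):y\in C_d\}$ and $Z_u=\wh X_u$. This is the zero set in $\La_u\times\A^1$ of
$$
q_u=\sum_{k=0}^d(-1)^k\binom dk\,e^kx_j^{d-k}y_k=(x_js-et)^d .
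$$
The set $\La_u\cap V(p_u)$ is the $(x_i,x_j)$-plane.

\item[(C)] Suppose that $i,j\in\Sigma$ are adjacent and that both $s_js_i$ and $s_is_j$ are below $w$. The two sets $\La$ given by (B) would share a plane, so we change one of them. Both elements have $d\geq2$, and one of them, say $u=s_js_i$, has $d=2$. We keep $u'=s_is_j$ as in (B). Let $z$ be the coordinate of $Y_iv_j$. It has weight $5$, and it vanishes on $\wh X_u$. Apply the automorphism
$$
z\longmapsto z+e^3y_2,
$$
where $y_2$ belongs to $u$. By (S1), it fixes every other surface pointwise. It takes $\wh X_u$ to
$$
Z_u=\{(x_j,y,z,e)\,:\ y=(s^2,st,t^2),\ x_js=et,\ z=e^3t^2\}.
$$
We put
$$
\La_u=\{(x_j,y,z)\,:\ y=(s^2,st,t^2),\ zt=x_j^3s^3\}.
$$
This is a three-dimensional set. In its five coordinates it is defined by the homogeneous polynomials
$$
y_0y_2-y_1^2\qquad\mbox{and}\qquad z^2y_2-2zx_j^3y_0y_1+x_j^6y_0^3,
$$
the second of which equals $(zt-x_j^3s^3)^2$. Let
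$$
q_u=z-3ex_j^2y_0+3e^2x_jy_1-e^3y_2 .
$$
On $\La_u\times\A^1$ we have $tq_u=(x_js-et)^3$. At the points of this set with $t=0$ we have $x_js=0$ and $q_u=z$. Hence $Z_u=(\La_u\times\A^1)\cap V(q_u)$. The set $\La_u\cap V(p_u)$ is the union of the $(x_i,z)$-plane and the $(x_j,z)$-plane.
\end{itemize}
Different pairs in (C) change different coordinates $z$, and none changes $e$ or any $p_u$. Together they give an automorphism of $E_0$ that takes $Z^{(0)}$ to $\bigcup_uZ_u$. Conditions (a) and (b) of Theorem \ref{thm:cyl} hold by construction.

{\em Step 3: the intersections.} If $u\neq u'$, then $p_{u'}$ vanishes on $\La_u$. So $\La_u\cap\La_{u'}$ is the intersection of the sets $\La_u\cap V(p_u)$ and $\La_{u'}\cap V(p_{u'})$ listed above. No coordinate plane occurs for two different elements, and neither does a coordinate $z$. Thus $\La_u\cap\La_{u'}$ consists of the origin and the $x_l$-axes for which $X_{s_l}\subseteq X_u\cap X_{u'}$. The product of the $x_l$-axis with $\A^1$ is $\wh X_{s_l}$, so (c) holds.

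Let $\Sigma_w=\{i\in\Sigma:s_i\leq w\}$, which has at least two elements. By the subword property of the Bruhat order, each pair in $\Sigma_w$ gives exactly one surface of kind (B). List these first, in lexicographic order of the pairs, and then list the surfaces of kinds (C) and (A). Each $\La_u$ after the first meets the union of the earlier ones in one or two axes. This intersection is cut out in $\La_u$
\begin{itemize}
\item by $y_d$ and one of $x_i$, $x_j$, $x_ix_j$, in case (B);
\item by $y_2$ and $z$, in case (C), where it consists of both axes;
\item by $y_d$, in case (A).
\end{itemize}
This is (d). Lemma \ref{lem:dim} gives the condition on $n$, so Theorem \ref{thm:cyl} provides $n-2=\dim E_0-3$ equations.
\end{proof}

The remaining cells are added by means of the next lemma. It is a version, for arbitrary ideals, of an argument that Barile and Terai use for Stanley--Reisner ideals \cite[Th.~1, Case~1]{bt}.

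\begin{lemma}\label{lem:cell}
Let $Z$ be a closed subset of an affine space, let $I=I(Z)$, and let $p$ be a nonzero polynomial. Suppose that $Z\cap V(p)=V(p,f_1,\ldots,f_k)$ and that $(I/I^2)[1/p]$ is generated by $k$ elements. Then $\ara Z\leq k+1$.
\end{lemma}
\begin{proof}
Each $f_i$ has a power in $I^2+(p)$, so we may assume that $f_i\in I^2$. Choose $g_1,\ldots,g_k\in I$ that generate $(I/I^2)[1/p]$, and put $\tau_i=f_i+pg_i\in I$. After inverting $p$ we have $I=(\tau)+I^2$. By Nakayama's lemma there is $\varepsilon\in I[1/p]$ with $(1-\varepsilon)I[1/p]\subseteq(\tau)[1/p]$. Choose $\nu$ with $p^\nu\varepsilon\in I$, and consider a common zero of $\tau$ and $p^\nu\varepsilon$. If $p=0$ there, then all the $f_i$ vanish, so the point is in $Z$. If $p\neq0$, then $\varepsilon=0$, so $I$ vanishes at the point. Hence $Z=V(\tau,p^\nu\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
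We begin with the upper bound. List the elements $u\leq w$ of $W^P$ with $\ell(u)\geq3$ as $u_1,\ldots,u_r$, in order of nondecreasing length. Put
$$
Z^{(i)}=Z^{(0)}\cup\wh X_{u_1}\cup\cdots\cup\wh X_{u_i},\qquad E_i=V(p_{u_{i+1}},\ldots,p_{u_r}).
$$
By (S1), $Z^{(i)}\subseteq E_i$. We show by induction that $Z^{(i)}$ is cut out in $E_i$ by $\dim E_i-3$ polynomials. The case $i=0$ is Proposition \ref{prop:skel}, and the case $i=r$ is the bound $\ara\wh X\leq N-3$.

Let $i\geq1$ and $p=p_{u_i}$. The hyperplane $p=0$ of $E_i$ is $E_{i-1}$, and it meets $Z^{(i)}$ in $Z^{(i-1)}$. The open set $p\neq0$ of $E_i$ is the product of $K^*$ and the affine space $p=1$. In it, $Z^{(i)}$ is the product of $K^*$ and the cell $\A^{\ell(u_i)}$. The conormal module of the cell is projective, hence free by the Quillen--Suslin theorem, and its rank is
$$
\dim E_i-1-\ell(u_i)\leq\dim E_{i-1}-3 .
$$
Lemma \ref{lem:cell}, with $k=\dim E_{i-1}-3$, completes the induction.

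The lower bound follows from the usual cohomological argument \cite{bs,lyu,newstead}, which we include. We use \'etale cohomology with coefficients in a finite prime field whose characteristic differs from that of $K$; see \cite{milne}. Let $\mathcal T$ be the total space of $\mathcal O_X(-1)$. The complement of its zero section is $\wh X\setminus\{0\}$, so there is an exact sequence
$$
H^2_c(\mathcal T)\longrightarrow H^2(X)\longrightarrow H^3_c(\wh X\setminus\{0\}).
$$
The first term is isomorphic to $H^0(X)$, and the second has dimension at least two. So the third is nonzero. Put $\Omega=E\setminus\wh X$. Since $N\geq3$,
$$
H^4_c(\Omega)\cong H^3_c(\wh X)\cong H^3_c(\wh X\setminus\{0\})\neq0,
$$
and Poincar\'e duality gives $H^{2N-4}(\Omega)\neq0$. If $\wh X$ is cut out by $k$ polynomials, then $\Omega$ is a union of $k$ affine open sets. By Artin's vanishing theorem and the Mayer--Vietoris sequence, $H^j(\Omega)=0$ for $j>N+k-1$. Therefore $k\geq N-3$.
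\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that, in the minimal homogeneous embedding in $\PP^{N-1}$, the ideal of a flag variety of a simple group with Picard number at least two has arithmetical rank $N-3$. The same holds for its Schubert varieties with second Betti number at least two. The topological lower bound is thus attained in every Lie type and in every characteristic. The equations we construct are not homogeneous, and we do not know whether $N-3$ homogeneous equations suffice. Maximal parabolic subgroups and other projective embeddings are not covered by our theorem.

\end{document}
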